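\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the transition for the characteristic polynomials of sparse hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Afanasiev's theorem on the characteristic polynomials of the Erd\H{o}s--R\'enyi graph $G(n,\frac pn)$ with Gaussian weights and finite $p$. The theorem says that the normalized second correlation function at a point $\lambda_0$ tends to the sine kernel if $\lambda_0^2<4-8/p$, and to $1$ otherwise. The G\"otze--K\"osters generating function reduces the problem to an integral in one variable, and the transition occurs when a saddle point meets a branch point. We also reprove, without Grassmann integration, Afanasiev's two theorems for $p\to\infty$, on the correlation functions of any even order in the bulk and on the threshold $p\asymp n^{2/3}$ at the edge.
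\end{abstract}

\section{Introduction and main results}

Let $0<p\le n$, and let $M_n=(d_{jk}w_{jk})_{j,k=1}^n$ be a hermitian matrix in which all $d_{jk},w_{jk}$ with $j\le k$ are independent. Here $d_{jk}$ equals $p^{-1/2}$ with probability $p/n$ and $0$ otherwise. The weights $w_{jk}$ are standard Gaussian variables, complex for $j<k$ and real for $j=k$. The entries $M_{jk}$ of $M_n$ are thus centered, and
\begin{equation}\label{moments}
\E M_{jj}^2=\E|M_{jk}|^2=\frac1n,\qquad \E|M_{jk}|^4=\frac2{np}\qquad(j\ne k).
\end{equation}
For $p=n$ this is the Gaussian Unitary Ensemble (GUE). For finite $p$ the limiting eigenvalue distribution depends on $p$ \cite{KSV}, and for $p\to\infty$ it has the density $\rho_{sc}(\lambda)=\frac1{2\pi}\sqrt{4-\lambda^2}$ on $[-2,2]$.

Correlations of characteristic polynomials were computed for GUE by Br\'ezin and Hikami \cite{BH00}. For Wigner matrices with a fixed law of the entries, G\"otze and K\"osters \cite{GK} and K\"osters \cite{K} treated two polynomials by a generating function, and T.~Shcherbina \cite{Sh} treated any even number by Grassmann integration. Afanasiev \cite{A} extended the Grassmann method to $M_n$ and discovered a transition at finite $p$; see \cite{AS} for a non-hermitian counterpart. The purpose of this paper is to prove the results of \cite{A} more simply.

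For $\Lambda=\diag\{\lambda_1,\dots,\lambda_{2m}\}$ put
\[
F_{2m}(\Lambda)=\E\prod_{j=1}^{2m}\det(M_n-\lambda_j),\qquad
D_{2m}(\Lambda)=\frac{F_{2m}(\Lambda)}{\prod_{j=1}^{2m}F_{2m}(\lambda_jI)^{1/2m}}.
\]
Fix real numbers $\lambda_0$ and $x_j$, and let $X=\diag\{x_1,\dots,x_{2m}\}$. We write $u_+=\max\{u,0\}$, $\Delta(y)=\prod_{a<b}(y_b-y_a)$ and $\lambda_*(p)=\sqrt{(4-8/p)_+}$. Quotients of the form $0/0$ are defined by continuity. The following theorems are those of \cite{A}, and the first is the main one.

\begin{theorem}\label{th1}
Let $p>0$ be fixed and $\Lambda=\lambda_0I+X/n$.
\begin{itemize}
\item[(i)] If $|\lambda_0|<\lambda_*(p)$, then
\[
\lim_{n\to\infty}D_2(\Lambda)=\frac{\sin\big((x_1-x_2)\sqrt{\lambda_*(p)^2-\lambda_0^2}/2\big)}{(x_1-x_2)\sqrt{\lambda_*(p)^2-\lambda_0^2}/2}.
\]
\item[(ii)] If $|\lambda_0|\ge\lambda_*(p)$, then $\lim_{n\to\infty}D_2(\Lambda)=1$.
\end{itemize}
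\end{theorem}

\emph{Remarks}
\begin{enumerate}
\item The proof uses only that the entries are independent and centered, that they satisfy \eqref{moments}, and that the law of an off-diagonal entry is rotation invariant.
\item The two regimes match when $\lambda_0$ depends on $n$ (Remark \ref{rem:moving}). The proof also gives the scaling limit at $\lambda_*(p)$, whose study was postponed in \cite{A} (Remark \ref{rem:window}).
\end{enumerate}

\begin{theorem}\label{th2}
Let $p\to\infty$, $|\lambda_0|<2$, $\kappa=\pi\rho_{sc}(\lambda_0)$ and $\Lambda=\lambda_0I+X/n$. Then $D_{2m}(\Lambda)\to\hat S_{2m}(X)/\hat S_{2m}(I)$ for every $m$, where
\[
\hat S_{2m}(X)=\frac{\det\Big\{\dfrac{\sin\kappa(x_j-x_{m+k})}{\kappa(x_j-x_{m+k})}\Big\}_{j,k=1}^m}{\Delta(x_1,\dots,x_m)\,\Delta(x_{m+1},\dots,x_{2m})}.
\]
\end{theorem}

Let $\mathbb A(x,y)=\big(Ai(x)Ai'(y)-Ai'(x)Ai(y)\big)/(x-y)$ denote the Airy kernel.

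\begin{theorem}\label{th3}
Let $p\to\infty$ and $\Lambda=\pm(2I+n^{-2/3}X)$.
\begin{itemize}
\item[(i)] If $n^{2/3}/p\to\infty$, then $D_2(\Lambda)\to1$.
\item[(ii)] If $n^{2/3}/p\to c\in[0,\infty)$, then
\[
D_2(\Lambda)\to\frac{\mathbb A(x_1+2c,x_2+2c)}{\sqrt{\mathbb A(x_1+2c,x_1+2c)\,\mathbb A(x_2+2c,x_2+2c)}}.
\]
\end{itemize}
\end{theorem}

In \cite{A}, Theorem \ref{th1} is obtained from Grassmann integration, Hubbard--Stratonovich transformations and the Harish-Chandra/Itzykson--Zuber formula, followed by a steepest descent analysis in three variables with a degenerate saddle at the threshold. Here it follows from a count of cycles and paths, an elementary inequality in one variable, dominated convergence and Laplace's method.

The closest work to our proof is \cite{GK}. The generating function \eqref{GF} is that of \cite[Lemma 2.3]{GK}, with the fourth cumulant $b^*$ replaced by $n/p-1$. The contour near the branch point and the Laplace inversion also come from \cite{GK}, and their edge versions from \cite{K}. We derive \eqref{GF} by the combinatorial method used by Beck, Lv and Potechin \cite{BLP}. The asymptotic results of \cite{GK,K} do not apply to $M_n$, because $b^*$ now grows with $n$ and enters the phase. What we add is the analysis of that phase. For Theorem \ref{th2} we use a form of the duality of \cite{BH08,D} and the spanning tree bound familiar from cluster expansions. We then replace the comparison of saddle points made in \cite{A} by the Cauchy--Schwarz inequality.

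Section \ref{sec:rep} contains the integral representations, and Sections \ref{sec:1}--\ref{sec:3} prove the three theorems in order. \emph{The whole proof of Theorem \ref{th1} is in Sections \ref{sec:m1} and \ref{sec:1}.} In estimates, $C$ and $c$ are positive constants that do not depend on $n$.

\section{Integral representation}\label{sec:rep}

We shall use the exponential formula. Suppose that the weight of a configuration on $n$ labelled vertices is the product of the weights of its connected components. Let $\omega_k$ be the total weight of the connected configurations on $k$ given vertices. Then the total weight of all configurations is
\begin{equation}\label{expf}
\frac{n!}{n^n}\,[z^n]\exp\sum_{k\ge1}\omega_k\frac{(nz)^k}{k!},
\end{equation}
where $[z^n]$ denotes the coefficient of $z^n$.

\subsection{Case $m=1$}\label{sec:m1}

For real $\lambda_1,\lambda_2$ put $\lambda=(\lambda_1+\lambda_2)/2$ and $\delta=(\lambda_1-\lambda_2)/2$. Define
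\[
f_\lambda(s)=s-\frac{\lambda^2}2\tanh\frac s2+\frac{e^{-2s}-1}p,\qquad
g(s)=\frac{\exp(-e^{-2s})}{(1-e^{-s})\sqrt{1-e^{-2s}}}.
\]

\begin{proposition}\label{pr1}
For every $\sigma>0$ we have $F_2(\Lambda)=n!\,n^{-n}e^{n/p+n(\lambda_1^2+\lambda_2^2)/4}J(\lambda_1,\lambda_2)$, where
\begin{equation}\label{J}
J(\lambda_1,\lambda_2)=\frac1{2\pi i}\int_{\sigma-i\pi}^{\sigma+i\pi}\exp\Big\{nf_\lambda(s)-\frac{n\delta^2}2\coth\frac s2\Big\}g(s)\,ds .
\end{equation}
In particular, $D_2(\Lambda)=J(\lambda_1,\lambda_2)/\sqrt{J(\lambda_1,\lambda_1)J(\lambda_2,\lambda_2)}$.
\end{proposition}

\begin{proof}
Expand $\det(\lambda_a-M_n)$, $a=1,2$, over permutations $\pi_a$. A fixed point $j$ gives the factor $\lambda_a-M_{jj}$, and any other cycle gives minus the product of the entries along it. By rotation invariance, a term has mean zero unless $M_{jk}$ and $M_{kj}$ occur in it equally often. So a cycle of length at least $3$ in one permutation must occur, reversed, in the other. On the remaining vertices both permutations are involutions, and their transpositions link up into alternating chains.

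The expectation factorizes over the connected components. By \eqref{moments}, the components on $k$ given vertices are as follows.
\begin{center}
\begin{tabular}{llcc}
component & size & number & weight\\ \hline
common fixed point & $k=1$ & $1$ & $\lambda_1\lambda_2+1/n$\\
common transposition & $k=2$ & $1$ & $2/(np)$\\
cycle and its reverse & $k\ge3$ & $(k-1)!$ & $n^{-k}$\\
closed chain & $k\ge4$ even & $(k-1)!$ & $n^{-k}$\\
open chain & $k\ge3$ odd & $k!$ & $\lambda_1\lambda_2\,n^{1-k}$\\
open chain, ends fixed by $\pi_a$ & $k\ge2$ even & $k!/2$ for each $a$ & $-\lambda_a^2\,n^{1-k}$
\end{tabular}
\end{center}
The sum in \eqref{expf} is therefore
\[
-\log(1-z)-\frac12\log(1-z^2)+\Big(\frac np-1\Big)z^2+n\,\frac{\lambda_1\lambda_2z-\frac12(\lambda_1^2+\lambda_2^2)z^2}{1-z^2},
\]
which gives
\begin{equation}\label{GF}
F_2(\Lambda)=\frac{n!}{n^n}\,[z^n]\,\frac{\exp\big\{n\lambda^2\frac z{1+z}-n\delta^2\frac z{1-z}+(\frac np-1)z^2\big\}}{(1-z)\sqrt{1-z^2}}.
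\end{equation}
Apply Cauchy's formula with $z=e^{-s}$, noting that $\frac z{1+z}=\frac12-\frac12\tanh\frac s2$ and $\frac z{1-z}=\frac12\coth\frac s2-\frac12$.
\end{proof}

\subsection{General case}\label{sec:gen}

This subsection is needed only for Theorem \ref{th2}. Put $q=2m$. Let $\gamma$ be the line $\Re t=\lambda_0/2$, which for $\lambda_0=0$ bypasses the origin along a semicircle of radius $1/10$. For $t=(t_1,\dots,t_q)$ define
\[
\Phi(t,\zeta)=\sum_{a=1}^q\Big(\frac{(t_a-\lambda_0)^2}2+\log t_a\Big)+e^\zeta-\zeta .
\]

\begin{proposition}\label{pr2}
Let $p\to\infty$. For all $x\in\mathbb C^q$,
\begin{multline}\label{repq}
\Delta(x)F_q(\lambda_0I+X/n)=c_n\exp\Big\{\sum_a\Big(\lambda_0x_a+\frac{x_a^2}{2n}\Big)\Big\}\\
\times\int_{\gamma^q}\int_{-i\pi}^{i\pi}\Delta(t)\,e^{-x\cdot t}\,e^{n(\Phi+\psi)(t,\zeta)}\,d\zeta\,dt .
\end{multline}
Here $c_n\ne0$ and $\psi=\psi_n$ do not depend on $x$. For each $r>0$, the function $\psi$ is holomorphic, symmetric in $t$, and uniformly $O(1/p)$ in the region $\min_a|t_a|>r$, $\Re\zeta<1$.
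\end{proposition}

\begin{proof}
Consider the polynomial $U(y,A)=\Delta(y)\prod_a\det(y_a-A)$ of $y\in\mathbb R^q$ and a hermitian matrix $A$. We claim that it is harmonic for the squared norm $|y|^2+\tr A^2$. On functions of the eigenvalues $\mu$ of $A$, the Laplacian in $A$ acts as $u\mapsto\Delta(\mu)^{-1}\sum_j\partial_{\mu_j}^2(\Delta(\mu)u)$. Now $\Delta(\mu)U=\Delta(\mu,y)$ is a Vandermonde determinant. Its Laplacian is an antisymmetric polynomial of lower degree, hence zero, and the claim follows.

Let $(\xi,G)$ be a Gaussian vector, independent of $M_n$, with density proportional to $\exp\{-\frac n2(|\xi|^2+\tr G^2)\}$. Then $\E\,U(y+i\xi,A+iG)=e^{-\nabla^2/2n}U(y,A)=U(y,A)$. Take $y_a=\lambda_a$ and $A=M_n$, and put $Y=M_n+iG$ and $W(t)=\E\prod_a\det(t_a-Y)$. We obtain
\begin{equation}\label{dual}
\Delta(\lambda_1,\dots,\lambda_q)F_q(\Lambda)=\Big(\frac{n}{2\pi}\Big)^{q/2}i^{-q}\int_{\gamma^q}\Delta(t)W(t)\,e^{\frac n2\sum_a(t_a-\lambda_a)^2}dt ,
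\end{equation}
where the lines $\lambda_a+i\mathbb R$ could be moved to $\gamma$ because $W$ is a polynomial.

Adding $iG$ cancels the second moments of $M_n$. So a monomial of degree $l$ in $Y_{jk},Y_{kj}$ (where $j=k$ is allowed) has mean zero if $l=2$ or $l$ is odd. For $4\le l\le2q$ its mean is $O(p^{1-l/2}/n+n^{-l/2})=O(1/(np))$.

Expand $W(t)/\prod_at_a^n=\E\prod_a\det(I-Y/t_a)$ over $q$-tuples of permutations. To each tuple attach the simple graph $\Gamma$ with edges $\{j,\pi_a(j)\}$, $\pi_a(j)\ne j$. The expectation factorizes over the components of $\Gamma$, so \eqref{expf} applies, with $\omega_1=1+O(1/(np))$. All degrees in $\Gamma$ are at most $2q$, so a given graph on $k$ vertices arises from at most $(2q+1)^{qk}$ tuples. Each vertex contributes a factor $O(1)$, and each of the at most $qk$ edges a factor $O(1/(np))$. A connected graph consists of one of the $k^{k-2}$ spanning trees and some further edges. Hence for $2\le k\le n$,
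\[
|\omega_k|\le C^kk^{k-2}(np)^{1-k}\Big(1+\frac1{np}\Big)^{k^2},\qquad\text{and so}\qquad \frac{|\omega_k|\,n^{k-1}}{k!}\le\frac{C^k}{p^{k-1}}.
\]
Thus $\psi=\sum_{k=1}^n\omega_kn^{k-1}e^{k\zeta}/k!-e^\zeta$ has the stated properties. It remains to write \eqref{expf} as a Cauchy integral over $z=e^\zeta$ and insert it into \eqref{dual}.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec:1}

Write $s=\sigma+i\theta$. The real parts of $\tanh\frac s2$ and $\coth\frac s2$ are $\sinh\sigma/(\cosh\sigma\pm\cos\theta)$. Therefore $\Re\coth\frac s2>0$, and
\begin{equation}\label{key}
f_\lambda(\sigma)-\Re f_\lambda(s)\ \ge\ \frac{\lambda^2\sinh\sigma}{2(1+\cosh\sigma)^2}\,(1-\cos\theta)+\frac{2e^{-2\sigma}}p\,\sin^2\theta\ \ge\ 0 .
\end{equation}
So every vertical segment is a suitable contour, and we only have to choose $\sigma$. Near the branch point $s=0$ of $g$,
\begin{equation}\label{taylor}
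f_\lambda(s)=\Big(1-\frac{\lambda^2}4-\frac2p\Big)s+\frac2p\,s^2+\Big(\frac{\lambda^2}{48}-\frac4{3p}\Big)s^3+O(s^4).
\end{equation}

\begin{lemma}\label{lem1}
Let $p$, $\lambda$, $\delta$ and $L\to\infty$ depend on $n$. Suppose that $nL\delta^2\to y^2$ and that $nf_\lambda(s/L)\to P(s)$ for each $s$ with $\Re s=1$. Then
\[
e\sqrt{2/L}\;J(\lambda_1,\lambda_2)\ \to\ K:=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{P(s)-y^2/s}\,\frac{ds}{s^{3/2}}.
\]
\end{lemma}

\begin{proof}
Take $\sigma=1/L$. By \eqref{key}, the modulus of the exponential in \eqref{J} is at most $e^{nf_\lambda(1/L)}=O(1)$. For $\pi/2\le|\theta|\le\pi$ we have $|g(s)|\le C(\pi-|\theta|)^{-1/2}$, so this range contributes $O(1)=o(\sqrt L)$. For $|\theta|\le\pi/2$ we have $|g(s)|\le C|s|^{-3/2}$, and $g(s)\sim s^{-3/2}/(e\sqrt2)$ as $s\to0$. Replace $s$ by $s/L$ and use dominated convergence.
\end{proof}

To compute $K$, expand $e^{-y^2/s}$ in a power series and use the Laplace inversion formula $\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{us}s^{-\nu}ds=u_+^{\nu-1}/\Gamma(\nu)$, valid for $\nu>1$. For real $u$ this gives
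\begin{equation}\label{sine}
\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{us-y^2/s}\,\frac{ds}{s^{3/2}}=\sum_{j\ge0}\frac{(-y^2)^ju_+^{j+1/2}}{j!\,\Gamma(j+\frac32)}=\frac{\sin(2y\sqrt{u_+})}{\sqrt\pi\,y}.
\end{equation}

Now let $p$ be fixed and $\lambda_j=\lambda_0+x_j/n$, so that $\lambda=\lambda_0+O(1/n)$ and $\delta=(x_1-x_2)/2n$. Put
\[
\beta=f_{\lambda_0}'(0)=1-\frac{\lambda_0^2}4-\frac2p .
\]
Part (i) of the theorem is the case $\beta>0$, and part (ii) is the case $\beta\le0$. Each asymptotic formula below is applied to all three values of $J$ that occur in $D_2$.

\medskip\noindent\emph{Case $\beta>0$.}
By \eqref{taylor}, Lemma \ref{lem1} applies with $L=n$, $P(s)=\beta s$ and $y=(x_1-x_2)/2$. By \eqref{sine}, $D_2\to\sin(2y\sqrt\beta)/(2y\sqrt\beta)$. This is (i), since $4\beta=\lambda_*(p)^2-\lambda_0^2$.

\medskip\noindent\emph{Case $\beta=0$.}
Lemma \ref{lem1} applies with $L=\sqrt n$, $P(s)=2s^2/p$ and $y=0$. The limit $K$ does not depend on $x_1,x_2$, so $D_2\to1$ provided that $K\ne0$. We have $e^{P(s)}=\E e^{sZ}$, where $Z$ is a centered Gaussian variable of variance $4/p$. By Fubini's theorem and \eqref{sine}, $K=2\pi^{-1/2}\,\E\sqrt{Z_+}>0$.

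\medskip\noindent\emph{Case $\beta<0$.}
On $[0,\infty)$ the function
\begin{equation}\label{fprime}
f_{\lambda_0}'(s)=1-\frac{\lambda_0^2}{4\cosh^2(s/2)}-\frac2p\,e^{-2s}
\end{equation}
has a positive derivative and increases from $\beta$ to $1$. Let $\sigma>0$ be its zero. Uniformly on the contour, the integrand of \eqref{J} equals
\[
e^{nf_{\lambda_0}(s)}\,g(s)\exp\Big\{-\frac{\lambda_0(x_1+x_2)}2\tanh\frac s2\Big\}\big(1+O(1/n)\big).
\]
If $\lambda_0\ne0$, then by \eqref{key} the maximum of $\Re f_{\lambda_0}$ on the contour is attained only at $s=\sigma$. Laplace's method gives
\begin{equation}\label{laplace}
J(\lambda_1,\lambda_2)\sim\frac{g(\sigma)\,e^{nf_{\lambda_0}(\sigma)}}{\sqrt{2\pi nf''_{\lambda_0}(\sigma)}}\,\exp\Big\{-\frac{\lambda_0(x_1+x_2)}2\tanh\frac\sigma2\Big\}.
\end{equation}
If $\lambda_0=0$, the $2\pi i$-periodic integrand has exactly one more saddle point on the contour, namely $\sigma+i\pi$. Since $f_0(s+i\pi)=f_0(s)+i\pi$ and $g(\sigma+i\pi)=g(\sigma)\tanh\frac\sigma2$, its effect is to multiply the right-hand side of \eqref{laplace} by $1+(-1)^n\tanh\frac\sigma2$. This factor is bounded away from zero. In both situations $J$ is asymptotic to a function of $x_1$ times the same function of $x_2$, so $D_2\to1$. Theorem \ref{th1} is proved. \qed

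\begin{remark}\label{rem:window}
Let $p>2$ be fixed and $\lambda_j=\lambda_*(p)+hn^{-1/2}+x_jn^{-3/4}$ with $h\in\mathbb R$. Lemma \ref{lem1} applies with $L=\sqrt n$, $y=(x_1-x_2)/2$ and $e^{P(s)}=\E e^{sZ}$, where $Z$ is Gaussian with mean $-\lambda_*(p)h/2$ and variance $4/p$. By \eqref{sine},
\[
D_2(\Lambda)\to\frac{\E\sin\big((x_1-x_2)\sqrt{Z_+}\big)}{(x_1-x_2)\,\E\sqrt{Z_+}}.
\]
\end{remark}

\section{Proof of Theorem \ref{th2}}\label{sec:2}

We first evaluate \eqref{repq} up to $q+1$ undetermined coefficients, and then show that only one of them is nonzero. The asymptotics in $n$ are uniform for $x$ in compact subsets of $\mathbb C^q$.

\medskip\noindent\emph{Step 1: the saddle points.}
On the line $\Re t_a=\lambda_0/2$, the real part of the $a$-th summand of $\Phi$ is $\lambda_0^2/4-|t_a|^2/2+\log|t_a|$. Its maximum is attained only at $t_\pm=\lambda_0/2\pm i\kappa$, where $|t_a|=1$. On the semicircle, if present, the real part is smaller. So on the contour $\Re\Phi$ attains its maximum $\Phi^*$ exactly at the points $(t^B,0)$, $B\subset\{1,\dots,q\}$, where $t^B_a=t_+$ for $a\in B$ and $t_a^B=t_-$ otherwise. These are critical points of $\Phi$. The Hessian $H$ at such a point is diagonal, and its entries $1-t_\pm^{-2}$ and $1$ have positive real parts. Since $\psi=O(1/p)$, the part of the contour outside small fixed cubes centered at these points contributes $O(e^{n(\Phi^*-c)})$.

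Fix $B$ and let $k=|B|$. The derivatives of $\psi$ near $(t^B,0)$ are $O(1/p)$ by Cauchy's estimates. By the inverse function theorem, $\Phi+\psi$ has a locally unique critical point $\tau=(t^B,0)+O(1/p)$. By uniqueness and symmetry, $\tau$ is fixed by the group $\mathcal G$ of permutations that preserve $B$, and the critical value $\Phi_k$ depends on $B$ only through $k$. Also $\Re\Phi_k=\Phi^*+O(1/p)$.

Translate the cube, one coordinate at a time, so that its center becomes $\tau$. By Cauchy's theorem this costs $O(e^{n(\Phi^*-c)})$, because the connecting pieces lie within $O(1/p)$ of the boundary of the cube. On the new cube write $(t,\zeta)=\tau+iu/\sqrt n$ with $u$ real. Then $n(\Phi+\psi-\Phi_k)$ has real part at most $-c|u|^2$, and it tends to $-\frac12u\cdot Hu$ for each $u$.

The new cube and the phase are $\mathcal G$-invariant, so we may replace $\Delta(t)e^{-x\cdot t}$ by its average over $\mathcal G$. Put $\Pi_B(x)=\prod_{a\in B,\,b\notin B}(x_b-x_a)$. The average is
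\[
\frac{\Delta(t)}{k!\,(q-k)!}\det\{e^{-x_at_b}\}_{a,b\in B}\,\det\{e^{-x_at_b}\}_{a,b\notin B}
=\frac{\Delta(x)}{\Pi_B(x)}\,\Delta(t_B)^2\Delta(t_{B^c})^2\,h_B(x,t),
\]
where $t_B=(t_a)_{a\in B}$. The function $h_B$ is entire, since each determinant is antisymmetric both in its $x$'s and in its $t$'s. Letting the $t$'s coalesce shows that $h_B(x,t^B)$ equals $e^{-x\cdot t^B}$ times a nonzero constant depending only on $k$. By dominated convergence, the cube contributes
\[
A_{k,n}\Big(\frac{\Delta(x)}{\Pi_B(x)}\,e^{-x\cdot t^B}+o(1)\Big),\qquad A_{k,n}=C_k\,n^{-(k^2+(q-k)^2+1)/2}\,e^{n\Phi_k}.
\]
Here $C_k\ne0$, because $\int_{\mathbb R^k}\Delta(u)^2e^{-\eta|u|^2/2}du$ is a positive multiple of $\eta^{-k^2/2}$ when $\Re\eta>0$. The errors $O(e^{n(\Phi^*-c)})$ are $o(|A_{k,n}|)$.

Put $N_n=c_n\max_k|A_{k,n}|$. Every subsequence has a further subsequence along which $c_nA_{k,n}/N_n\to\alpha_k$ for all $k$, and the $\alpha_k$ are not all zero. Along it,
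\begin{equation}\label{limit}
\frac{F_q(\lambda_0I+X/n)}{N_n}\to e^{\frac{\lambda_0}2\sum_ax_a}\sum_{k=0}^q\alpha_k\Sigma_k(x),
\end{equation}
where
\[
\Sigma_k(x)=\sum_{|B|=k}\frac{\exp\{i\kappa(\sum_{b\notin B}x_b-\sum_{a\in B}x_a)\}}{\Pi_B(x)}.
\]
This holds at first where $\Delta(x)\ne0$, in particular uniformly on each torus $|x_a|=R+a$. By the maximum principle it extends to all of $\mathbb C^q$.

\medskip\noindent\emph{Step 2: only $k=m$ survives.}
Let $z_a=a+iy$ with $y\ge1$, and let $\chi(z)=\det(\lambda_0+z/n-M_n)$. Since $M_n$ is hermitian, $\chi(\bar z)=\overline{\chi(z)}$. The Cauchy--Schwarz inequality gives
\[
\Big|\E\prod_{a\le k}\chi(z_a)\prod_{a>k}\chi(\bar z_a)\Big|^2\le\E\prod_{a\le m}\chi(z_a)\chi(\bar z_a)\cdot\E\prod_{a>m}\chi(z_a)\chi(\bar z_a).
\]
All three expectations are values of $F_q$. Divide by $|N_n|^2$, pass to the limit \eqref{limit}, and then let $y\to\infty$.

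Suppose that $l$ of the arguments have imaginary part $y$ and the others have imaginary part $-y$. The term of \eqref{limit} in which $B$ indexes these $l$ arguments has modulus asymptotic to $C|\alpha_l|e^{q\kappa y}y^{-l(q-l)}$. Every other term is $O(e^{(q-2)\kappa y})$. The inequality therefore gives $|\alpha_k|\,y^{-k(q-k)}=O(y^{-m^2})$. As $k(q-k)<m^2$ for $k\ne m$, we conclude that $\alpha_k=0$ for $k\ne m$.

\medskip
Hence $\alpha_m\ne0$. By Lemma \ref{lem:det} in the Appendix,
\[
\frac{F_q(\lambda_0I+X/n)}{F_q(\lambda_0I)}\to e^{\frac{\lambda_0}2\sum_ax_a}\,\frac{\hat S_{2m}(X)}{\hat S_{2m}(I)}.
\]
The limit does not depend on the subsequence, so the whole sequence converges. For $X=x_jI$ the limit is $e^{m\lambda_0x_j}$. The exponential factors thus cancel in $D_{2m}$, and the theorem follows. \qed

\section{Proof of Theorem \ref{th3}}\label{sec:3}

Since $-M_n$ has the same law as $M_n$, we may take $\lambda_j=2+x_jn^{-2/3}$.

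In case (ii), \eqref{taylor} shows that Lemma \ref{lem1} applies with
\[
L=n^{1/3},\qquad y=\frac{x_1-x_2}2,\qquad P(s)=\frac{s^3}{12}-\Big(\frac{x_1+x_2}2+2c\Big)s .
\]
By \cite[Propositions 2.2 and 2.4]{K}, for all real $u,v$ we have $\mathbb A(u,u)>0$ and
\[
\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\exp\Big\{\frac{s^3}{12}-\frac{u+v}2s-\frac{(u-v)^2}{4s}\Big\}\frac{ds}{s^{3/2}}=2\sqrt\pi\,\mathbb A(u,v).
\]
So $K=2\sqrt\pi\,\mathbb A(x_1+2c,x_2+2c)$, which proves (ii).

For (i) we need Laplace's method with a saddle point that approaches $0$.

\begin{lemma}\label{lem2}
Let $p$, $\lambda_0$, $\lambda_1$, $\lambda_2$ depend on $n$, and suppose that $f'_{\lambda_0}$ has a zero $\sigma>0$ with $\sigma\to0$. Put $v=f''_{\lambda_0}(\sigma)$ and $\varepsilon=\max_j|\lambda_j-\lambda_0|$. If $nv\sigma^2\to\infty$ and $n\varepsilon^2/\sigma\to0$, then $D_2(\Lambda)\to1$.
\end{lemma}

\begin{proof}
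By \eqref{fprime}, $\lambda_0^2/4+2/p\to1$. It follows that $f_\lambda''(\sigma)\sim v\asymp\lambda^2\sigma+1/p\asymp\sigma+1/p$. Put $s=\sigma+iu/\sqrt{nv}$. For fixed $u$ we have $s/\sigma\to1$, so $g(s)/g(\sigma)\to1$ and $n\delta^2\coth\frac s2\to0$. Moreover,
\[
n\big(f_\lambda(s)-f_\lambda(\sigma)\big)=O\big(\varepsilon\sqrt{n/v}\,\big)-\frac{u^2}2(1+o(1))+O\big((nv^3)^{-1/2}\big)\to-\frac{u^2}2 .
\]
On the whole contour, \eqref{key} gives $f_\lambda(\sigma)-\Re f_\lambda(s)\ge cv\sin^2\theta$. Also $|g(s)|\le Cg(\sigma)$ everywhere, and $|g(s)|\le C\sigma g(\sigma)$ for $|\theta|\ge\pi/2$. So the range $|\theta|\ge\pi/2$ is negligible, and dominated convergence on the rest gives
\[
J(\lambda_1,\lambda_2)\sim(2\pi nv)^{-1/2}g(\sigma)\,e^{nf_\lambda(\sigma)}.
\]
Applying this also to $J(\lambda_j,\lambda_j)$, we get $D_2\sim\exp\{\frac12n\delta^2\tanh\frac\sigma2\}\to1$.
\end{proof}

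In case (i) take $\lambda_0=2$. The zero of $f_2'(s)=\tanh^2\frac s2-\frac2pe^{-2s}$ is $\sigma\sim\sqrt{8/p}$, so $v\asymp\sigma$ and $n\sigma^3\to\infty$. Since $\varepsilon=O(n^{-2/3})$, we have $n\varepsilon^2/\sigma=O((n\sigma^3)^{-1/3})\to0$. Lemma \ref{lem2} completes the proof. \qed

\begin{remark}\label{rem:moving}
Let $p\ge2$ be fixed, $\lambda_j=\lambda_0+x_j/n$ and $\lambda_0=\lambda_0(n)\to\pm\lambda_*(p)$, so that $\beta\to0$. Then $D_2\to1$. To see this, pass to a subsequence on which $\sqrt n\,\beta\to b\in[-\infty,\infty]$. If $b=\infty$, use Lemma \ref{lem1} with $L=n\beta$, $P(s)=s$ and $y=0$. If $b$ is finite, use it with $L=\sqrt n$, $P(s)=bs+2s^2/p$ and $y=0$. In both cases $K>0$ by \eqref{sine}. If $b=-\infty$, use Lemma \ref{lem2}, with $\sigma\asymp|\beta|$ and $v\asymp1$.
\end{remark}

\section{Appendix}

The following Cauchy-type identity is known (cf.\ \cite{O}). We prove it for completeness.

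\begin{lemma}\label{lem:det}
We have $\Sigma_m(x)=\pm(2i\kappa)^m\hat S_{2m}(X)$, with a sign that depends only on $m$. Moreover, $\hat S_{2m}(uI)$ is nonzero and does not depend on $u$.
\end{lemma}

\begin{proof}
Let $V$ be the determinant whose $a$-th row consists of the values at $x_a$ of the $2m$ functions $u^je^{-i\kappa u}$ and $u^je^{i\kappa u}$, $0\le j<m$. Laplace expansion along the first $m$ columns gives $V=\Delta(x)\Sigma_m(x)$.

Put $y_k=x_{m+k}$, and replace the monomials $u^j$ by the Lagrange polynomials $\ell_k(u)=\prod_{l\ne k}(u-y_l)/(y_k-y_l)$. This divides $V$ by $\Delta(y)^2$ and makes the two lower $m\times m$ blocks diagonal. Hence
\begin{align*}
V&=\Delta(y)^2\det\{-2i\,\ell_k(x_j)\sin\kappa(x_j-y_k)\}_{j,k=1}^m\\
&=\pm(2i)^m\prod_{j,k=1}^m(x_j-y_k)\,\det\Big\{\frac{\sin\kappa(x_j-y_k)}{x_j-y_k}\Big\}_{j,k=1}^m .
\end{align*}
Division by $\Delta(x)$ gives the identity. The function $\hat S_{2m}$ is translation invariant. At $x=0$ the ratio $V/\Delta(x)$ is a nonzero multiple of the Wronskian of the $2m$ functions above. This Wronskian does not vanish, since they form a basis of solutions of $(\partial_u^2+\kappa^2)^m\varphi=0$.
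\end{proof}

\end{document}
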